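\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage,amsmath,amssymb,amsfonts,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title[Partially commuting permutations]{Random tuples of partially commuting permutations and the subgroup growth of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every right-angled Artin group, we determine the number of actions on $n$ points up to a factor $1+o(1)$. In the nonabelian case we do the same for the number of subgroups of index $n$, which Baik, Petri and Raimbault had found up to a factor $e^{O(n\ln\ln n)}$. The formulas come from a structure theorem: almost every action factors through one of finitely many explicit free products of free abelian groups. As a consequence, the central limit theorem of Abdesselam and Starr for the number of orbits holds only in the abelian case. In every other case a random action is transitive with high probability, and a suitably growing Ewens weight gives a Poisson limit. We also extend Dixon's theorem to these groups, and we find the Benjamini--Schramm limit of their random finite covers. The proof combines Zykov's generalization of Tur\'an's theorem with an encoding of the points where an action fails to be locally a free product of abelian actions.
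\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main results}

Let $\Gamma$ be a finite simple graph with nonempty vertex set $V$, and write $u\sim v$ when $u$ and $v$ are adjacent. The right-angled Artin group $A_\Gamma$ is generated by $V$, with the relations $uv=vu$ for $u\sim v$. An action of $A_\Gamma$ on $[n]:=\{1,\ldots,n\}$ is therefore an element of
\[
\mathcal{C}_{\Gamma,n}:=\{\sigma=(\sigma_v)_{v\in V}\in\mathfrak{S}_n^V\ |\ \sigma_u\sigma_v=\sigma_v\sigma_u\ \text{whenever}\ u\sim v\}\ .
\]
For complete graphs, Abdesselam and Starr~\cite{AS} proved a central limit theorem (CLT) for the number of orbits of a random element of this set, and they proposed right-angled Artin groups as a class to investigate next. We will count $\mathcal{C}_{\Gamma,n}$ asymptotically and describe its typical element, for every $\Gamma$.

The answer is expressed in terms of the complete case. Let $n!\,H_\ell(n)$ be the number of $\ell$-tuples of pairwise commuting elements of $\mathfrak{S}_n$. Then $H_1(n)=1$, and $H_2(n)$ is the partition number $p(n)$. For $\ell\ge 2$, the formula of Bryan and Fulman~\cite{BF} reads
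\begin{equation}
\sum_{n\ge 0}H_\ell(n)z^n=\prod_{d_1,\ldots,d_{\ell-1}\ge 1}
\left(1-z^{d_1\cdots d_{\ell-1}}\right)^{-d_1^{\ell-2}d_2^{\ell-3}\cdots d_{\ell-2}}\ ,
\label{BFeq}
\end{equation}
and by~\cite[Prop. 1.2]{AS} or~\cite{BFH} one has
\begin{equation}
\ln H_\ell(n)\sim\gamma_\ell\, n^{1-\frac1\ell}\ ,\qquad
\gamma_\ell:=\frac{\ell}{\ell-1}\big((\ell-1)!\,\zeta(2)\cdots\zeta(\ell)\big)^{\frac1\ell}\ .
\label{logHeq}
\end{equation}

We identify a subset of $V$ with the subgraph it induces. Let $\alpha$ be the independence number of $\Gamma$, i.e., the largest size of a set of pairwise nonadjacent vertices. A {\em cluster} is a set $W\subseteq V$ with exactly $\alpha$ connected components. These components must be cliques, since otherwise $W$ would contain $\alpha+1$ independent vertices. Hence $A_W$ is a free product of $\alpha$ free abelian groups. List the sizes of the components in decreasing order, and call $W$ {\em optimal} if its list is the lexicographically largest one among all clusters. We denote this largest list by $\ell_1\ge\cdots\ge\ell_\alpha$, we let $\nu$ be the number of optimal clusters, and we put
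\[
M_n:=n!^{\alpha}\,H_{\ell_1}(n)\cdots H_{\ell_\alpha}(n)\ .
\]
The {\em support} of a tuple $\sigma$ is the set of $v\in V$ for which $\sigma_v$ is not the identity. We write $a_n(G)$ for the number of subgroups of index $n$ in a group $G$.

\begin{theorem}\label{mainthm}
For every graph $\Gamma$, as $n\rightarrow\infty$, we have
\[
|\mathcal{C}_{\Gamma,n}|\sim\nu\,M_n\ ,
\]
and the support of a uniformly random element of $\mathcal{C}_{\Gamma,n}$ is an optimal cluster with probability tending to $1$. If $\Gamma$ is not complete, then
\begin{equation}
a_n(A_\Gamma)\sim\nu\ n\ n!^{\alpha-1}\,H_{\ell_1}(n)\cdots H_{\ell_\alpha}(n)\ .
\label{growtheq}
\end{equation}
\end{theorem}

Up to an error $o(1)$ in total variation, a random action can thus be sampled as follows. Pick an optimal cluster uniformly, put independent uniform commuting tuples on its cliques, and let every other generator act trivially.

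Asymptotic equivalents for all the $H_\ell(n)$ are given in~\cite{BFH}, so the formulas are fully explicit. For example, let $k\ge 2$. The cycle of length $2k$ has $|\mathcal{C}_{\Gamma,n}|\sim 2\,n!^k$, and the cycle of length $2k+1$ has $|\mathcal{C}_{\Gamma,n}|\sim(2k+1)\,n!^k\,p(n)$. For the pentagon, the Hardy--Ramanujan formula gives
\[
a_n(A_\Gamma)\sim\frac{5}{4\sqrt3}\ n!\ e^{\pi\sqrt{2n/3}}\ .
\]

Our second theorem collects the probabilistic consequences. Following~\cite{AS}, the Ewens measure with parameter $\xi>0$ on $\mathcal{C}_{\Gamma,n}$ gives each tuple a probability proportional to $\xi^{\mathsf{K}_n}$, where $\mathsf{K}_n$ is its number of orbits.

\begin{theorem}\label{probthm}
Suppose that $\Gamma$ is not complete.
\begin{enumerate}
\item[(a)] Let $\xi_n>0$ be such that $\lambda_n:=\xi_n n^{1-\alpha}$ is bounded. Under the Ewens measure with parameter $\xi_n$ we have, for every fixed $k\ge 0$,
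\[
\mathbb{P}(\mathsf{K}_n=k+1)\sim e^{-\lambda_n}\frac{\lambda_n^k}{k!}\ .
\]
\item[(b)] With probability tending to $1$, a uniformly random element of $\mathcal{C}_{\Gamma,n}$ generates the alternating group or the symmetric group.
\item[(c)] Let $\Lambda_n$ be a uniformly random subgroup of index $n$ in $A_\Gamma$. Let $W$ be a uniformly random optimal cluster, and let $\Lambda$ be the kernel of the map $A_\Gamma\rightarrow A_W$ which kills the generators outside $W$. For every finite set $F\subseteq A_\Gamma$, the random set $\Lambda_n\cap F$ converges in distribution to $\Lambda\cap F$.
\end{enumerate}
\end{theorem}

By (a), for a fixed parameter $\xi$ the action is transitive with high probability. The CLT of~\cite{AS} therefore characterizes the abelian groups among right-angled Artin groups. Part (c) gives the Benjamini--Schramm limit of the random covers of the Salvetti complex of $\Gamma$. The limit is deterministic only when $\nu=1$, and it is the universal cover only when $\Gamma$ is a disjoint union of cliques.

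\subsection{A brief outline of the proof}

For a tuple $\sigma$ and a point $x\in[n]$, let
\[
S(x):=\{v\in V\ |\ \sigma_vx\neq x\}\ .
\]
We call $x$ {\em regular} if all the components of $S(x)$ are cliques, and a {\em defect} otherwise. Theorem \ref{mainthm} rests on the following two statements.

\begin{proposition}\label{regprop}
The number of tuples without defects whose support is not contained in a cluster is $o(M_n)$.
\end{proposition}

\begin{proposition}\label{defprop}
Let $E_{n,b}$ be the number of tuples with exactly $b$ defects. There are constants $C,\varepsilon>0$, depending only on $\Gamma$, such that
\[
E_{n,b}\le C^b\,b^{-\varepsilon b}\,M_n\qquad\text{for all}\ 1\le b\le n\ .
\]
Moreover, $E_{n,b}=o(M_n)$ for each fixed $b\ge 1$.
\end{proposition}

A tuple without defects is a superposition of discrete tori, each of them an orbit of a clique of $\Gamma$. At the exponential scale, counting such superpositions is an extremal problem, which is solved by Zykov's theorem. In general there is a continuum of maximizers, and the subexponential factors (\ref{logHeq}) decide between them. This is carried out in \S\ref{regsec}.

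Proposition \ref{defprop} is the main difficulty. Since $b$ may be much smaller than $n$, we can only afford losses of size $e^{O(b)}$. In \S\ref{prepsec} we attach to $\sigma$ a structure of size $O(b)$, its trace, which records what happens at the defects. A connectivity argument shows that the power of $n$ attached to a trace is never too large. In \S\ref{codesec} we count traces by describing each one with $O(b)$ bits and a short list of points. The commutation relations make this list shorter, by $\varepsilon b$ entries, than it would be for $\alpha$ free generators.

\subsection{Relation to other work and possible further directions}

The closest earlier work is that of Baik, Petri and Raimbault~\cite{BPR}. For $\alpha\ge2$ they proved
\[
(n+O(1))\ n!^{\alpha-1}\le a_n(A_\Gamma)\le C^{\,n\ln\ln n}\ n!^{\alpha-1}\ ,
\]
and for bipartite graphs they replaced $C^{n\ln\ln n}$ by $e^{O(\sqrt n)}$. Their proof treats separately the small and the large orbits of the group generated by the neighbors of a vertex. We use this idea in Step 4 of our encoding. Induced unions of cliques also occur in~\cite{BPR}, in a conjecture on the factorial growth rate for right-angled Coxeter groups. To our knowledge, no asymptotic equivalent for a general right-angled Artin group was known.

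Such equivalents are known for free groups, for free products of finite groups~\cite{Muller}, and for surface and Fuchsian groups~\cite{MP,LiS}. See~\cite{LS} for the general theory. Baker and Petri~\cite{BP} showed that almost all actions of a torus knot group factor through a free product of cyclic groups, and they deduced the Benjamini--Schramm limit of the random covers. Theorems \ref{mainthm} and \ref{probthm}(c) are of the same nature, although here the quotient need not be unique and the kernel is usually not central. For free groups, Theorem \ref{probthm}(b) is Dixon's theorem~\cite{Dixon}. On the nearly abelian side, Abdesselam~\cite{Abd} has extended the CLT of~\cite{AS} to torsion-free nilpotent groups.

Our proof uses compactness and gives no rate of convergence. It also gives no asymptotic equivalent for Coxeter groups. Two other natural problems are the behavior of $\mathsf{K}_n$ when $\xi_n$ is much larger than $n^{\alpha-1}$, and the finer statistics of fixed points in the spirit of~\cite{PZ}. For convergence in distribution, Theorem \ref{mainthm} reduces the latter to free products of free abelian groups.

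\section{Preliminaries on commuting tuples and blocks}\label{prelimsec}

Theorem \ref{mainthm} and the two propositions are immediate for complete graphs, so we assume $\alpha\ge2$ from now on. We put $r:=|V|$. The letter $C$ and the implied constants depend only on $\Gamma$, and $C$ may change from line to line. Cliques are nonempty. The set of neighbors of $v$ is $N(v)$, and we let $N[v]:=N(v)\cup\{v\}$ and $N[B]:=\bigcup_{v\in B}N[v]$. The orbit of $x$ under the group generated by the $\sigma_v$ with $v\in B$ is denoted by $\langle B\rangle x$ and is called a $B$-orbit. A $v$-cycle is a cycle of $\sigma_v$ of length at least $2$.

The product (\ref{BFeq}) contains the factor $(1-z)^{-1}$, so $H_\ell$ is nondecreasing. The falling factorial satisfies $(n)_k\ge(n/e)^k$ for $0\le k\le n$, and hence
\begin{equation}
M_{n-k}\le(e/n)^{\alpha k}M_n\ .
\label{shifteq}
\end{equation}
If a cluster has components $W_1,\ldots,W_\alpha$, the number of tuples with support contained in it is $n!^\alpha\prod_iH_{|W_i|}(n)$. This equals $M_n$ for an optimal cluster, and by (\ref{logHeq}) it is $o(M_n)$ for any other cluster.

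Let $m!\,f_\ell(m)$ be the number of commuting $\ell$-tuples in $\mathfrak{S}_m$ in which no permutation has a fixed point. Since $f_\ell(1)=0$, it is convenient to set $\bar f_\ell(1):=1$, and $\bar f_\ell(m):=f_\ell(m)$ for $m\neq1$. Note that $\bar f_\ell\le H_\ell$. For a vector $\mathbf{m}$ with nonnegative entries, $|\mathbf{m}|$ is the sum of the entries.

\begin{lemma}\label{cliquelem}
Let $W$ be a clique, and let $\mathbf{m}=(m_K)$ range over the vectors of nonnegative integers indexed by the cliques $K\subseteq W$. Then, for all $n\ge0$,
\[
\sum_{\mathbf{m}}(n)_{|\mathbf{m}|}\prod_{K}\bar f_{|K|}(m_K)\le C\,n!\,H_{|W|}(n)\ .
\]
In particular, $\prod_K\bar f_{|K|}(m_K)\le C\,H_{|W|}(|\mathbf{m}|)$.
\end{lemma}

\noindent{\bf Proof:}
Let $F_\ell(z):=\sum_mf_\ell(m)z^m$. For a commuting tuple indexed by $W$, the set $S(x)$ is constant on orbits. Sorting the points by this set gives $\sum_nH_{|W|}(n)z^n=e^z\prod_KF_{|K|}(z)$. The generating series of $\bar f_\ell$ is bounded coefficientwise by $(1+z)F_\ell(z)$. The first claim thus follows from the monotonicity of $H_{|W|}$. For the second claim, take $n=|\mathbf{m}|$.
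\qed

\begin{lemma}\label{ratiolem}
For $\ell\le r$ and all $m,m'\ge0$, we have $\bar f_\ell(m')\le C^{|m-m'|}\bar f_\ell(m)$.
\end{lemma}

\noindent{\bf Proof:}
We have $\frac13\le\bar f_1\le1$, so let $\ell\ge2$. By the exponential formula, $F_\ell(z)=\exp(\sum_{d\ge2}a_d^*z^d/d)$, where $a_d^*$ counts the subgroups of index $d$ in $\mathbb{Z}^\ell$ which contain no standard basis vector $e_i$. The kernels of the maps to $\mathbb{Z}/d\mathbb{Z}$ which send $e_1$ to $1$ and the other $e_i$ to nonzero elements give $a_d^*\ge(d-1)^{\ell-1}$. The classical count of sublattices~\cite[Ch. 15]{LS} gives
\begin{equation}
a_d^*\le a_d(\mathbb{Z}^\ell)=\sum_{d_1\cdots d_\ell=d}d_1^{\ell-1}d_2^{\ell-2}\cdots d_{\ell-1}\le C\,d^{\ell-1}\sum_{q|d}\frac1q\ .
\label{latticeeq}
\end{equation}
We also have $\sum_{d\le X}(\sum_{q|d}1/q)^2\le X\sum_{q,q'}(qq'\,{\rm lcm}(q,q'))^{-1}\le\zeta(3/2)^2X$. With the Cauchy--Schwarz inequality, these bounds show that
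\[
\beta_d:=d\,a_d^*+\sum_{i=2}^{d-2}a_i^*a_{d-i}^*
\]
lies between two positive constant multiples of $d^{2\ell-1}$, for all $d\ge2$. Applying $(z\frac{\rm d}{{\rm d}z})^2$ to $F_\ell$ gives $m^2f_\ell(m)=\sum_{d=2}^m\beta_df_\ell(m-d)$. For $m\ge2$, compare this with
\[
(m+1)^2f_\ell(m+1)=\beta_2f_\ell(m-1)+\sum_{d=2}^m\beta_{d+1}f_\ell(m-d)\ .
\]
We first get $f_\ell(m)\le Cf_\ell(m+1)$, which also holds for $m=1$. We then get $f_\ell(m+1)\le Cf_\ell(m)$ for $m\ge 2$. The lemma follows, since $\bar f_\ell$ is positive.
\qed

\medskip
We will often use the fact that, for $u\in N[v]$, the cycles of $\sigma_u$ through $x$ and through $\sigma_vx$ have the same length. A {\em block} of $\sigma$, of {\em type} $K$, is a pair $(K,O)$ such that $K$ is a component of $S(x)$ and $O=\langle K\rangle x$, for some regular point $x$. Distinct blocks of the same type are disjoint. A block may contain defects.

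\begin{lemma}\label{blocklem}
\begin{enumerate}
\item[(a)] If $(K,O)$ is a block and $y\in O$, then $K\subseteq S(y)$. If $y$ is regular, then $K$ is a component of $S(y)$.
\item[(b)] A $v$-cycle which contains a regular point meets exactly one block $(K,O)$ with $v\in K$. It is contained in $O$, and $K=S(y)\cap N[v]$ for every point $y$ of the cycle.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:}
Let $x$ be a regular point defining the block. For each $v\in K$, all the cycles of $\sigma_v$ in $O$ have the same length, so $K\subseteq S(y)$. If $y$ is regular, the component $K'\supseteq K$ of $S(y)$ is a clique. As $x\in\langle K'\rangle y$, the same argument gives $K'\subseteq S(x)$, and so $K'=K$. For (b), a block with $v\in K$ which meets the cycle contains it, and thus contains its regular point $x$. By (a), this forces $K=S(x)\cap N[v]$ and $O=\langle K\rangle x$, and this pair is indeed a block. The set $S(y)\cap N[v]$ is constant along the cycle.
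\qed

\section{Tuples without defects}\label{regsec}

\subsection{A weighted sum and its exponential order}

Let $\mathscr{K}$ be the set of cliques of $\Gamma$. Two cliques $K,K'$ are {\em compatible} if $K'\cap N[K]=\varnothing$. For $\mathbf{m}=(m_K)_{K\in\mathscr{K}}$, a {\em placement} is a family of injections $[m_K]\rightarrow[n]$ such that distinct cliques have disjoint images unless they are compatible. We say that $K$ {\em uses} the points of its image. The number of placements is
\[
\chi_n(\mathbf{m})=\Big(\prod_Km_K!\Big)\,[\mathbf{y}^{\mathbf{m}}]\,P(\mathbf{y})^n\ ,\qquad P(\mathbf{y}):=\sum_{\mathcal{F}}\prod_{K\in\mathcal{F}}y_K\ ,
\]
where $\mathcal{F}$ runs over the sets of pairwise compatible cliques, including the empty set. The polynomial $P$ has degree $\alpha$. Define
\[
\Sigma_n:=\sum_{\mathbf{m}}\chi_n(\mathbf{m})\prod_K\bar f_{|K|}(m_K)\ ,
\]
and let $\Sigma_n'$ be the part of this sum in which $\bigcup_{m_K>0}K$ is not contained in a cluster.

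\begin{proposition}\label{sumprop}
We have $\Sigma_n=O(M_n)$ and $\Sigma_n'=o(M_n)$.
\end{proposition}

This implies Proposition \ref{regprop}. Indeed, a tuple without defects is determined by giving, for each $K$, the union of the blocks of type $K$ and the action of $K$ on this union. By Lemma \ref{blocklem}(a), the types of the blocks through any point are pairwise compatible.

Lemma \ref{cliquelem} gives $\Sigma_n-\Sigma_n'=O(M_n)$, so only $\Sigma_n'$ has to be bounded. We need a weighted form of Zykov's theorem~\cite{Zykov}. For completeness we include a proof, modeled on Erd\H{o}s's proof of Tur\'an's theorem.

\begin{lemma}\label{Zykovlem}
Consider a finite graph with no clique of size $k+1$, with positive vertex weights $y_i$ of total $s>0$. Let $Q$ be the sum, over the cliques of size $k$, of the products of the weights. Then $Q\le(s/k)^k$. If equality holds, then the graph is complete $k$-partite and each part has weight $s/k$.
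\end{lemma}

\noindent{\bf Proof:}
We use induction on $k$, the case $k=1$ being clear. Choose a vertex $j$ maximizing $\partial_jQ$. Let $X$ be its set of neighbors, and let $B$ be the complement of $X$, of weight $s_B$. As $X$ contains no $k$-clique, every $k$-clique meets $B$. Therefore
\[
Q\le\sum_{i\in B}y_i\,\partial_iQ\le s_B\,\partial_jQ\le s_B\Big(\frac{s-s_B}{k-1}\Big)^{k-1}\le\Big(\frac sk\Big)^k\ .
\]
Suppose that equality holds. Then $s_B=s/k$, and $X$ is complete $(k-1)$-partite with parts of equal weight. Moreover, every $k$-clique meets $B$ exactly once, and $\partial_iQ=\partial_jQ$ for all $i\in B$. So every vertex of $B$ is adjacent to all of $X$, and $B$ must be independent.
\qed

\medskip
Let $P_\alpha$ be the homogeneous part of degree $\alpha$ of $P$, and put $\Phi(\mathbf{y}):=e^{\alpha-|\mathbf{y}|}P_\alpha(\mathbf{y})$. The nonzero terms of $\Sigma_n$ have $\mathbf{m}/n\in[0,1]^{\mathscr{K}}$. From the bound $[\mathbf{y}^{\mathbf{m}}]P^n\le P(\mathbf{m})^n\prod_Km_K^{-m_K}$ and Stirling's formula, we get
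\begin{equation}
\chi_n(\mathbf{m})\le C\,n^C\,n!^\alpha\,\big(\Phi(\mathbf{m}/n)+C/n\big)^n\ .
\label{chieq}
\end{equation}
Apply Lemma \ref{Zykovlem} to the compatibility graph on $\{K\ |\ y_K>0\}$. Since $se^{1-s}\le1$, with equality only at $s=1$, we find that $\Phi\le1$. Furthermore, if $\Phi(\mu)=1$, then $\{K\ |\ \mu_K>0\}$ splits into parts $\mathscr{W}_1,\ldots,\mathscr{W}_\alpha$, each of weight $1$, and two of its members are compatible exactly when they lie in different parts.

\subsection{Local estimates}

We fix $\mu\in[0,1]^{\mathscr{K}}$, and bound the part of $\Sigma_n'$ in which $\mathbf{m}/n$ is at $\ell^1$-distance less than $\rho$ from $\mu$. There are polynomially many terms, and their weights $\prod_K\bar f_{|K|}(m_K)$ are at most $e^{o(n)}$. So if $\Phi(\mu)<1$, this part is $o(M_n)$ for $\rho$ small enough, by (\ref{chieq}).

Suppose now that $\Phi(\mu)=1$, and put
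\[
W_i:=\bigcup_{K\in\mathscr{W}_i}K\ ,\qquad\overline W_i:=V\setminus\bigcup_{j\neq i}N[W_j]\supseteq W_i\ .
\]
Since $\Gamma$ has no $\alpha+1$ independent vertices, the $\overline W_i$ are pairwise disjoint cliques. The set $W:=\bigcup_iW_i$ is a cluster, and it remains one if a single $W_i$ is replaced by $\overline W_i$. Call a clique {\em foreign} if it lies in no $\overline W_i$. For such a clique $K$ we have $\mu_K=0$, and $N[K]$ meets at least two of the $W_i$. Let $t$ be the sum of the $m_K$ over the foreign cliques. Call the index $i$ {\em full} if $\mu_{\overline W_i}=1$.

\medskip
\noindent{\em First case: some index is not full.}
For a foreign $K$, let $q_i$ be the $\mu$-weight of the members of $\mathscr{W}_i$ compatible with $K$. Some $q_i$ is $0$, as there are no $\alpha+1$ pairwise compatible cliques. At least two of the $q_i$ are less than $1$. Hence
\[
\partial_K\Phi(\mu)=\sum_i\prod_{j\neq i}q_j-1<0\ .
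\]
Setting the foreign coordinates to zero and using $\Phi\le1$, we obtain $\delta>0$ such that $\Phi(\mathbf{m}/n)\le1-\delta t/n$ when $\rho$ is small. The resulting factor $e^{-\delta t}$ in (\ref{chieq}) absorbs the weights of the foreign cliques. For large $n$, each term is therefore at most
\[
n^C\,n!^\alpha\prod_{i=1}^\alpha\Pi_i\ ,\qquad\Pi_i:=\prod_{K\subseteq\overline W_i}\bar f_{|K|}(m_K)\ .
\]
In a nonzero term we have $\sum_{K\subseteq\overline W_i}m_K\le n$. So $\Pi_i\le CH_{|W_i|}(n)$ for every full index, by Lemma \ref{cliquelem}.

Let $\ell$ be the largest value of $|\overline W_i|$ over the indices that are not full. Note that $\ell\ge2$. Let $J$ be the set of those indices with $|\overline W_i|=\ell$ and $0<\mu_{\overline W_i}<1$, and put $k:=\max(|J|,1)$. Then $\sum_{i\in J}\mu_{\overline W_i}^{1-1/\ell}<k$. By (\ref{logHeq}), there is $\delta'>0$ such that, for $\rho$ small and $n$ large,
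\[
\prod_{i\ \text{not full}}\Pi_i\le\exp\big((k-\delta')\,\gamma_\ell\, n^{1-\frac1\ell}\big)\ .
\]
On the other hand, some cluster has among its components all the $W_i$ with $i$ full, and $k$ further cliques of size $\ell$. If $J\neq\varnothing$ we can take $W$, since $W_i=\overline W_i$ for $i\in J$. Otherwise we replace one $W_i$, with $i$ not full and $|\overline W_i|=\ell$, by $\overline W_i$. That cluster carries $O(M_n)$ tuples. Each term is thus at most $M_ne^{-\delta''\sqrt n}$ for some $\delta''>0$, and the part under study is $o(M_n)$.

\medskip
\noindent{\em Second case: every index is full.}
Here $\overline W_i=W_i$, and $\mu$ is the indicator vector of $\{W_1,\ldots,W_\alpha\}$. There are finitely many such $\mu$. The terms of $\Sigma_n'$ in question have $1\le t\le\rho n$ and $m_{W_i}\ge(1-\rho)n$. We can no longer lose a power of $n$, so we count placements directly. Assume $e/n\le\rho<1$.

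Fix the foreign coordinates of $\mathbf{m}$, and place the foreign cliques first. If together they use $s$ points, then $t/\alpha\le s\le t$. The number of ways to do this is at most
\begin{equation}
\binom ns s^t\le e^t\,n^t\,\rho^{t-s}\ .
\label{foreigneq}
\end{equation}
For one of these points $x$, let $B_x$ be the union of the foreign cliques which use $x$, and let $k_x$ be their number. At least $k_x$ of the $W_i$ are contained in $N[B_x]$, since otherwise we would find $\alpha+1$ independent vertices. At least two of the $W_i$ meet $N[B_x]$. Let $t_i$ be the number of points $x$ with $W_i\subseteq N[B_x]$, and let $s_i$ be the number of other points $x$ with $W_i\cap N[B_x]\neq\varnothing$. Then
\[
\sum_it_i\ge t\ ,\qquad\sum_i(t_i+s_i)\ge2s\ .
\]
The cliques contained in $W_i$ must avoid the first $t_i$ points, and the clique $W_i$ itself must also avoid the other $s_i$ points. As $m_{W_i}\ge(1-\rho)n$, the second condition holds for a proportion at most $\rho^{s_i}$ of the choices which satisfy the first. We sum over the remaining coordinates of $\mathbf{m}$ using Lemma \ref{cliquelem}. The weighted number of ways to complete the placement is at most
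\[
C\prod_i(n-t_i)!\,H_{|W_i|}(n)\,\rho^{s_i}\le C\,M_n\,(e/n)^t\,\rho^{2s-t}\ .
\]
The product of this bound with (\ref{foreigneq}) is at most $CM_ne^{2t}\rho^{t/\alpha}$. For given $t$, the sum over $s$ and over the foreign coordinates, with their weights, costs a factor $C^t$. For $\rho$ small, the part under study is thus at most $M_n\sum_{t\ge1}(C\rho^{1/\alpha})^t=O(\rho^{1/\alpha}M_n)$.

\medskip
\noindent{\bf Proof of Proposition \ref{sumprop}:}
Take balls of a common small radius $\rho$ around the finitely many points of the second case. Every other point of $[0,1]^{\mathscr{K}}$ has a neighborhood which contributes $o(M_n)$. By compactness, $\limsup\Sigma_n'/M_n=O(\rho^{1/\alpha})$, and we let $\rho\rightarrow0$.
\qed

\section{Preparation for the analysis of defects}\label{prepsec}

\subsection{Splitting, and the choice of a threshold}

Let $\sigma$ be a tuple with set of defects $Z$, where $|Z|=b\ge1$. We {\em split} $\sigma$ by replacing each regular point $x$ with one copy $(x,K)$ for each component $K$ of $S(x)$. For $v\in V$, the set
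\[
\{x\in Z\ |\ v\in S(x)\}\cup\{(x,K)\ |\ v\in K\}
\]
projects bijectively onto the set of points moved by $\sigma_v$. We transport $\sigma_v$ to this set, and let it fix all other points. If $u\sim v$, a point moved by both $\sigma_u$ and $\sigma_v$ has the same lift for $u$ as for $v$, so the new permutations still commute. Splitting preserves the defects, the $v$-cycles and the blocks. After splitting, $S(x)$ is a clique at every regular point, and such a point lies in exactly one block. In this section and the next, orbits are taken in the split action.

Define the constants
\[
\eta:=\frac1{16r^4}\ ,\qquad C_0:=2^r+r\ ,\qquad\theta:=\frac{\eta}{2\,r!\,(1+4rC_0)}\ ,\qquad j_0:=\lceil2^r/\theta\rceil\ .
\]
For an integer $D$, put $D^+:=2^rD^{r+2}$. Let $D_1:=\lceil1/\theta\rceil$ and $D_{j+1}:=D_j^+$. A defect $x$ is {\em exceptional} for $D$ if $D<|\langle B\rangle x|\le D^+$ for some $B\subseteq V$. Each defect is exceptional for at most $2^r$ of the $D_j$. We can therefore define $D=D(\sigma)$ as the least of $D_1,\ldots,D_{j_0}$ for which
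\begin{equation}
\text{at most $\theta b$ defects are exceptional.}
\label{exceq}
\end{equation}
Note that $D$ is bounded in terms of $\Gamma$.

A cycle is {\em long} if its length exceeds $D$. Let $L(x)\subseteq S(x)$ be the set of $v$ for which the cycle of $\sigma_v$ through $x$ is long. A block $(K,O)$ is {\em long} if $K\cap L(x)\neq\varnothing$ for one, and hence all, $x\in O$. Otherwise it is {\em short}, and then $|O|\le D^r$.

\subsection{Traces}

Let $Y$ be the union of $Z$ and of the short blocks which meet $Z$. The points of $Y\setminus Z$ are called {\em ghosts}. Their number $g$ is at most $2^rD^rb$. A ghost $x$ has $L(x)=\varnothing$, and lies in no long block.

A $v$-cycle which meets $Y$ is {\em inner} if it is contained in $Y$, and {\em outer} otherwise. An outer cycle contains a regular point outside $Y$. Its block then contains no ghost, so it meets $Z$, and so it is long. By Lemma \ref{blocklem}(b), we have the following property.
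\begin{itemize}
\item[($*$)] If $x\in Y$ lies on an outer $v$-cycle, then $x$ lies in exactly one block whose type contains $v$. This block is long, and its type is $S(x)\cap N[v]$.
\end{itemize}

For a long block $(K,O)$, consider the graph on $O\cap Z$ whose edges are the edges $x\rightarrow\sigma_vx$ of the inner $v$-cycles with $v\in K$, each colored by its $v$. If $Q$ is a connected component of this graph, we call $(K,Q)$ a {\em piece} of type $K$. Let $c$ be the number of pieces. Pieces of the same type are disjoint, so the total size of the pieces is at most $2^rb$.

\begin{lemma}\label{piecelem}
We have $c\le(\alpha-1)b$. If the types of all blocks are contained in one cluster, then $c\le(\alpha-\frac32)b$.
\end{lemma}

\noindent{\bf Proof:}
Let $(K,Q)$ be a piece of the block $(K,O)$. Call $x\in Q$ a {\em gate} if it lies on an outer $v$-cycle for some $v\in K$. The Schreier graph of $K$ on $O$ is finite, connected and vertex-transitive, so it has no cut vertex. Only gates have neighbors in $O\setminus Q$, which is not empty. Hence $Q$ has a gate, and it has at least two if $|Q|\ge2$.

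For $x\in Z$, let $k_1$ be the number of pieces equal to $\{x\}$, and let $k_2$ be the number of larger pieces of which $x$ is a gate. Then $c$ is at most the sum over $x$ of $k_1+k_2/2$. By ($*$), the type of each of these pieces has the form $K=S(x)\cap N[v_K]$ with $v_K\in K$. The types are distinct. If $v_{K'}\in N[v_K]$, then $v_{K'}$ lies in the clique $K$, so $K\subseteq K'$, and $K=K'$ by symmetry. Thus the $v_K$ are distinct and independent, and $k_1+k_2\le\alpha$.

For a piece equal to $\{x\}$, we have $K=S(x)\cap N[v]$ for all $v\in K$, so $K$ is a component of $S(x)$. Some other component of $S(x)$ is not a clique, and hence $k_1\le\alpha-2$. This gives $k_1+k_2/2\le\alpha-1$.

Suppose that all types lie in a cluster $W$. As $x$ is a defect, there is a vertex in $S(x)\setminus W$, and it lies in no $N[v_K]$. Then $k_1+k_2\le\alpha-1$, and so $k_1+k_2/2\le\alpha-\frac32$.
\qed

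\medskip
A {\em marking} of $\sigma$ labels the defects by $1,\ldots,b$ and the ghosts by $b+1,\ldots,b+g$, and orders the pieces. There are $b!\,g!\,c!$ markings. The {\em trace} of a marked tuple consists of the following data, written in terms of the labels: the sets $S(x)$ and $L(x)$ for $x\in Y$, the inner $v$-cycles for each $v$, and the ordered list of pieces. A trace makes no reference to $n$.

\begin{lemma}\label{liftlem}
Fix a trace with parameters $b,g,c$. At most $C^b\,n^{b+c}\,\Sigma_{n-b}$ marked elements of $\mathcal{C}_{\Gamma,n}$ have this trace. If $c>(\alpha-\frac32)b$, the same holds with $\Sigma'_{n-b}$ in place of $\Sigma_{n-b}$.
\end{lemma}

\noindent{\bf Proof:}
For each clique $K$, the trace gives the number $g_K$ of ghosts with $S(x)=K$, the number $c_K$ of pieces of type $K$, and their total size $z_K$. There are at most $n^b$ ways to locate the labelled defects in $[n]$. Next we choose, for each $K$, the set of regular points $x\in[n]$ such that $K$ is a component of $S(x)$. If these sets have sizes $m_K$, there are at most $\chi_{n-b}(\mathbf{m})/\prod_Km_K!$ choices. The ghosts of type $K$ can then be located in $m_K!/(m_K-g_K)!$ ways. All inner cycles are now known.

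It remains to choose, for each $K$, the action of $K$ on the union of the blocks of type $K$ not contained in $Y$. This set is known, and its size is $m:=m_K-g_K+z_K\le n$. The action is a commuting tuple of permutations without fixed points, and it must contain the edges of $c_K$ given disjoint connected graphs on $z_K$ given points. For each of the $m!f_{|K|}(m)$ tuples, at most $m^{c_K}$ of the $m!/(m-z_K)!$ injections of those points respect the edges, because an injection which does is determined by the image of one point in each graph. By symmetry, all injections work for equally many tuples. So the number of possible actions is at most
\[
(m_K-g_K)!\,f_{|K|}(m)\,m^{c_K}\le(m_K-g_K)!\,C^b\,\bar f_{|K|}(m_K)\,n^{c_K}\ ,
\]
by Lemma \ref{ratiolem}. These choices determine the marked tuple, since a $v$-cycle which is not inner lies in one of the blocks just described. We multiply the bounds and sum over $\mathbf{m}$. The types of the blocks are the $K$ with $m_K>0$, so the last claim follows from Lemma \ref{piecelem}.
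\qed

\section{The encoding of traces}\label{codesec}

This section proves the following bound.

\begin{proposition}\label{traceprop}
There is $\varepsilon>0$ such that the number of traces with parameters $b,g,c$ is at most $C^b\,b^{(\alpha-\varepsilon)b+g}$.
\end{proposition}

A {\em code} is a string of $O(b)$ bits together with a list of {\em addresses}, which are integers between $1$ and $b+g$. Since $g=O(b)$, it is enough to show that every trace can be recovered from a code with at most $(\alpha-\varepsilon)b+g$ addresses. We begin with the observation that the shapes of the pieces need no addresses.

\begin{lemma}\label{shapelem}
Up to isomorphism of directed edge-colored graphs, there are at most $C^k$ possible pieces with $k$ points.
\end{lemma}

\noindent{\bf Proof:}
A piece of type $K$ lies in the Cayley graph of a group $\mathbb{Z}^K/\Lambda$. There are at most $C^k$ choices for a rooted spanning tree with its colors and orientations, and for the set of colors leaving each vertex. The tree assigns to each vertex $x$ a vector $\phi(x)\in\mathbb{Z}^K$ of norm less than $k$, and these vectors are distinct modulo $\Lambda$. An edge $x\rightarrow y$ of color $v$ gives the vector $\phi(x)+e_v-\phi(y)\in\Lambda$, of norm at most $2k$. Let $\Lambda'$ be generated by all these vectors. Then $y$ is the only vertex with $\phi(y)\equiv\phi(x)+e_v$ modulo $\Lambda'$, so $\Lambda'$ determines all the edges.

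A maximal linearly independent family of these vectors generates a subgroup of index at most $(2k)^r$ in $\Lambda'$. Each further vector which is needed at least halves the index. Thus $O(\ln2k)$ of them generate $\Lambda'$, and there are $e^{O(\ln^22k)}\le C^k$ possibilities for $\Lambda'$.
\qed

\subsection{The code}

Fix a marked tuple. The code depends on three parameters, to be chosen in \S\ref{choicesec}. The first is a total order on $V$. The second is an initial segment $U$ of this order, which is a clique or is empty. The third is a set $T\subseteq Y$ which is a union of $U$-orbits, and such that $U\subseteq S(x)\setminus L(x)$ for all $x\in T$. If $U$ is empty, then so is $T$.

Let $N^-(v)$ be the set of neighbors of $v$ which are smaller than $v$, and let $N^-[v]:=N^-(v)\cup\{v\}$. For $x\in Y$, define
\[
I(x):=\{w\in L(x)\ |\ N^-(w)\cap L(x)=\varnothing\}\ ,\qquad R(x):=S(x)\setminus N[L(x)]\ .
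\]
The set $I(x)$ is independent. For $x\in T$ and $w\in V$, put $\tau(x):=|\langle U\rangle x|$ and $\tau_w(x):=|\langle U\cap N(w)\rangle x|$. For $x\notin T$, put $\tau(x)=\tau_w(x):=1$.

\medskip
\noindent{\em Step 1: local data.}
With $O(b)$ bits we record $D$, the three parameters, the sets $S(x)$ and $L(x)$, and the pairs $(x,v)$ such that $x$ lies on an inner $v$-cycle. We also record, for each piece $(K,Q)$ in order, its type, the set $K\cap L(x)$ for $x\in Q$, and its isomorphism class. By Lemma \ref{shapelem} this takes $O(b)$ bits too. The decoder now has an abstract, unlabelled copy of each piece.

\medskip
\noindent{\em Step 2: the action of $U$ on $T$.}
The $U$-orbits in $T$ have bounded size. With $O(b)$ bits we record the set of their least points and the isomorphism class of each orbit, rooted at that point. Each of the other points takes one address. This step uses $\sum_{x\in Y}(1-1/\tau(x))$ addresses.

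\medskip
\noindent{\em Step 3: long cycles and their neighbors.}
For $w\in V$, let $X_w:=\{x\in Y\ |\ w\in L(x)\}\subseteq Z$. A {\em $w$-piece} is a piece $(K,Q)$ with $w\in K$ and $Q\subseteq X_w$.

We first describe an unlabelled copy $\widetilde X_w$ of $X_w$. With $O(b)$ bits we record the lengths of the inner $w$-cycles in $X_w$. The decoder takes abstract cycles of these lengths, each with a base point. By ($*$), every other point of $X_w$ lies in exactly one $w$-piece. So $\widetilde X_w$ is obtained by gluing the abstract $w$-pieces to the abstract cycles, which takes one address for each inner $w$-cycle of each $w$-piece. Next, whenever $u\in N(w)$ and $\sigma_u$ maps one of the abstract cycles to an inner $w$-cycle, we record the position of the image of its base point. This determines $\sigma_u$ on that cycle.

At this stage, for $u\in N[w]$, every edge $x\rightarrow\sigma_ux$ of an inner $u$-cycle with $x\in X_w$ is known in $\widetilde X_w$. Indeed, $\sigma_ux\in X_w$. Either the $w$-cycles through both ends are inner, or one of them is outer, and then the edge belongs to a $w$-piece by ($*$).

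It remains to recover the labels, i.e., the bijections $\widetilde X_w\rightarrow X_w$. We record the label of every base point, and the decoder treats the vertices $w$ in increasing order. Let $x\in X_w$ with $w\notin I(x)$, so that $x\in X_v$ for some $v\in N^-(w)$. If the $w$-cycle of $x$ is inner, it is already known with its labels from $X_v$, and the label of its base point locates it in $\widetilde X_w$. If it is outer, then by ($*$) the $w$-piece containing $x$ is also a $v$-piece, and has already been labelled. So all the points with $w\notin I(x)$ receive their labels.

Now partition $X_w$ into cells: the cell of $x$ is $\langle U\cap N(w)\rangle x$ if $x\in T$, and $\{x\}$ otherwise. The edges with colors in $U\cap N(w)$ which connect a cell are known in $\widetilde X_w$, and they are known with labels from Step 2. Hence one label in a cell gives all the others. We record one label in each cell whose points all satisfy $w\in I(x)$, and we mark the corresponding abstract points with $O(b)$ bits.

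This step uses at most $\sum_{x\in Y}\sum_{w\in I(x)}1/\tau_w(x)$ addresses for the cells, and at most $C_0$ addresses for each long inner cycle. It recovers the list of pieces, and the inner $v$-cycle through $x$ whenever $v\in N[L(x)]$.

\medskip
\noindent{\em Step 4: the remaining cycles.}
Let $R_v$ be the set of $x\in Y$ with $v\in R(x)$, with $T$ removed if $v\in U$. Only the restrictions $\sigma_v|_{R_v}$ are still missing. We claim that
\begin{equation}
\text{if $x\in R_v$ and $u\in N[v]$, then the cycle of $\sigma_u$ through $x$ lies in $Y$.}
\label{stayeq}
\end{equation}
Otherwise, by ($*$), the set $S(x)\cap N[u]$ would be a clique containing both $v$ and a vertex of $L(x)$, contrary to $v\in R(x)$. In particular, $R_v$ is a union of inner $v$-cycles.

We define sets $Y_v\subseteq R_v$ by decreasing induction on $v$. An $N^-[v]$-orbit is {\em fresh} if it is contained in $R_v$ and is disjoint from $Y_{v'}$ for every neighbor $v'>v$ of $v$. The $N^-(v)$-orbits inside it are permuted transitively by $\sigma_v$, so they have a common size. The fresh orbit is {\em small} if this size is at most $2^rD^{r+1}$, and {\em large} otherwise. Let $Y_v$ be the union of the small fresh orbits. Each of them has at most $D^+$ points, since its $v$-cycles are not long.

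On each small fresh orbit $O$ we record the action of $N^-[v]$, as in Step 2, with $|O|-1$ addresses. In each $N^-(v)$-orbit contained in a large fresh orbit, we mark one point and record its image under $\sigma_v$.

The decoder treats the vertices $v$ in increasing order. Let $x\in R_v$ and $u\in N^-(v)$. By (\ref{stayeq}) and induction, $\sigma_u$ is known on the $v$-cycle of $x$, and maps it to an inner $v$-cycle. So if $\sigma_v$ is known at $\sigma_ux$, then it is known at $x$, because $\sigma_vx=\sigma_u^{-1}\sigma_v\sigma_ux$.

Repeated use of this rule recovers $\sigma_v$ on the large fresh orbits. If the $N^-[v]$-orbit of $x\in R_v$ is not fresh, it contains a $v$-cycle which is disjoint from $R_v$, or is contained in $Y_{v'}$ for a neighbor $v'>v$. That cycle meets $\langle N^-(v)\rangle x$. Follow a directed path with colors in $N^-(v)$ from $x$ to this cycle, and stop at the first point which is outside $R_v$ or inside such a $Y_{v'}$. The $v$-cycle through that point is inner. It is known from Step 2, from Step 3, or from the record for $Y_{v'}$. The rule then gives $\sigma_vx$. The whole trace has now been recovered.

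\subsection{The length of the code}

Put $J(x):=\{v\ |\ x\in Y_v\}$. By construction this is an independent subset of $R(x)$. Hence $I(x)\cup J(x)$ is independent, and
\begin{equation}
|I(x)|+|J(x)|\le\alpha\ .
\label{IJeq}
\end{equation}
The number of addresses in the code is at most $\sum_{x\in Y}\kappa(x)+C_0\,\Xi$, where
\[
\kappa(x):=1-\frac1{\tau(x)}+\sum_{w\in I(x)}\frac1{\tau_w(x)}+\sum_{v\in J(x)}\Big(1-\frac1{|\langle N^-[v]\rangle x|}\Big)\ .
\]
Here $\Xi$ counts, over all $v$, the long inner $v$-cycles and the $N^-(v)$-orbits contained in large fresh orbits.

\begin{lemma}\label{Xilem}
We have $\Xi\le4r\theta b/D$.
\end{lemma}

\noindent{\bf Proof:}
Long inner cycles consist of defects. Let $O\subseteq Y$ be an $N^-(v)$-orbit with more than $2^rD^{r+1}$ points, and let $y\in O$ be a ghost. The set $\langle S(y)\cap N^-(v)\rangle y$ lies in the short block of $y$. It contains a defect, for otherwise it would be invariant under $N^-(v)$, and so equal to $O$. Each defect lies in at most $2^r$ blocks, and therefore $|O|\le2^rD^r|O\cap Z|$.

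It follows that every orbit counted by $\Xi$ has more than $D$ defects. If one of these is not exceptional, then the orbit has more than $D^+$ points, and hence more than $D^2$ defects. A defect lies in at most $2r$ of these orbits. By (\ref{exceq}) we get $\Xi\le2r(\theta b/D+b/D^2)$, and we conclude using $D\ge1/\theta$.
\qed

\subsection{The choice of parameters}\label{choicesec}

Call a defect $x$ {\em saturated} if $L(x)$ is a cluster. In that case $|I(x)|=\alpha$ for every order, and $R(x)=\varnothing$.

\medskip
\noindent{\em First case: at least $\eta b$ defects are not saturated.}
Take $U=T=\varnothing$. Then $\kappa\le\alpha$ at defects by (\ref{IJeq}), and $\kappa\le1$ at ghosts, where $S(x)$ is a clique. For a defect $x$ which is not saturated, some order makes $I(x)$ contain just one vertex from each component of $L(x)$, so that $|I(x)|\le\alpha-1$. Choose an order which does this for at least $\eta b/r!$ defects.

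Let $x$ be one of these, and suppose that it is not exceptional. If $J(x)=\varnothing$, then $\kappa(x)\le\alpha-1$. If $v\in J(x)$, then $|\langle N^-[v]\rangle x|$ is at most $D^+$, and hence at most $D$. In both cases $\kappa(x)\le\alpha-1/D$. By (\ref{exceq}) and Lemma \ref{Xilem}, the number of addresses is at most
\[
\alpha b+g-\Big(\frac\eta{r!}-\theta-4rC_0\theta\Big)\frac bD=\alpha b+g-\frac{\eta\,b}{2\,r!\,D}\ .
\]

\medskip
\noindent{\em Second case: fewer than $\eta b$ defects are not saturated.}
A {\em bridge} at a saturated defect $x$ is a quadruple $(w,u,u',w')$ with the following properties:
\begin{itemize}
\item $w$ and $w'$ lie in different components of $L(x)$;
\item $u,u'\in S(x)\setminus L(x)$, with $w\sim u$ and $u'\sim w'$;
\item either $u=u'$, or $u$ and $u'$ are adjacent and have no common neighbor in $L(x)$.
\end{itemize}
A bridge always exists. If some vertex of $S(x)$ has neighbors in two components of $L(x)$, we take it as $u=u'$. Otherwise each vertex of $S(x)$ lies in $N[K]$ for exactly one component $K$ of $L(x)$, and this divides $S(x)$ into $\alpha$ classes. As $x$ is a defect, $S(x)$ has fewer than $\alpha$ components. So an edge $uu'$ joins two classes, and it yields a bridge.

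Choose a quadruple which is a bridge at $b/(2r^4)$ or more saturated defects, and let $Z_0$ be the set of these defects. Put $U:=\{u,u'\}$, and order $V$ so that $U$ comes first, followed by $w$ and $w'$. Let $T$ be the union of the orbits $\langle U\rangle x$ with $x\in Z_0$.

We check that $T\subseteq Y$. If $u=u'$, then $S(y)$ contains the induced path $w,u,w'$ for every $y\in\langle U\rangle x$, so $T\subseteq Z$. If $u\neq u'$ and $\langle U\rangle x$ contains a regular point, then the block of that point contains $x$, and its type contains $U$. This block is short by the definition of a bridge, so it lies in $Y$.

Next we bound $\kappa$. At a ghost $y$ outside $T$ we have $\kappa(y)\le1$ as before. At a ghost $y\in T$ we have $J(y)=\varnothing$, so again $\kappa(y)\le1$. Indeed, $y\notin R_v$ for $v\in U$. For $v\in S(y)\setminus U$ we have $U\subseteq N^-(v)$, so $\langle N^-[v]\rangle y$ contains a point of $Z_0$ and is not fresh.

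At a defect outside $T$ we have $\kappa\le\alpha$, and at any defect we have $\kappa\le\alpha+1$. Let $x\in T$ be saturated. Then $J(x)=\varnothing$, and every vertex of $U$ has a neighbor in the maximum independent set $I(x)$. If some $v\in I(x)$ is adjacent to all of $U$, then $\tau_v(x)=\tau(x)$, and so $\kappa(x)\le\alpha$. This improves to $\kappa(x)\le\alpha-\frac12$ if a second vertex of $I(x)$ has a neighbor in $U$. If there is no such $v$, then $u\neq u'$, and they have different neighbors in $I(x)$. Let $q,q'\ge2$ be the lengths of their cycles through $x$. Then $\tau(x)\le qq'$, and
\[
\kappa(x)\le1-\frac1{qq'}+\frac1q+\frac1{q'}+\alpha-2=\alpha-\Big(1-\frac1q\Big)\Big(1-\frac1{q'}\Big)\le\alpha-\frac14\ .
\]
Thus $\kappa\le\alpha$ at all saturated defects. For $x\in Z_0$, our order puts both $w$ and $w'$ in $I(x)$, so $\kappa(x)\le\alpha-\frac14$. The number of addresses is therefore at most
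\[
\alpha b+g+\eta b-\frac b{8r^4}+4rC_0\theta b\le\alpha b+g-\frac{\eta\,b}2\ .
\]

The two cases together prove Proposition \ref{traceprop}, with $\varepsilon:=\eta/(2\,r!\,D_{j_0})$.
\qed

\section{Completion of the proofs of the main propositions and theorems}

\noindent{\bf Proof of Proposition \ref{defprop}:}
Let $\Sigma^*$ stand for $\Sigma'$ if $c>(\alpha-\frac32)b$, and for $\Sigma$ otherwise. By Proposition \ref{traceprop} and Lemma \ref{liftlem}, the number of tuples with parameters $b,g,c$ is at most
\[
\frac{C^b\,b^{(\alpha-\varepsilon)b+g}}{b!\,g!\,c!}\ n^{b+c}\ \Sigma^*_{n-b}\ .
\]
We use $b^k/k!\le e^b$ for $k=b,g,c$, together with (\ref{shifteq}). With a larger $C$, the last quantity is at most
\[
C^b\,b^{-\varepsilon b}\,\Big(\frac bn\Big)^{(\alpha-1)b-c}\ \frac{\Sigma^*_{n-b}}{M_{n-b}}\ M_n\ .
\]
The exponent of $b/n$ is nonnegative by Lemma \ref{piecelem}, and the ratio $\Sigma^*_{n-b}/M_{n-b}$ is bounded by Proposition \ref{sumprop}. Summing over the $O(b^2)$ pairs $(g,c)$ gives the first claim. For fixed $b$ each term is $o(M_n)$, since either the exponent is positive or $\Sigma^*=\Sigma'$.
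\qed

\medskip
\noindent{\bf Proof of Theorem \ref{mainthm}:}
By Proposition \ref{defprop} and dominated convergence, $\sum_{b\ge1}E_{n,b}=o(M_n)$. With Proposition \ref{regprop}, this shows that all but $o(M_n)$ tuples have their support in a cluster. By (\ref{logHeq}), only $o(M_n)$ tuples have their support in a cluster which is not optimal, or in a proper subset of an optimal one. Each optimal cluster is thus the support of $(1-o(1))M_n$ tuples, and the first two claims follow.

Put $u_n:=|\mathcal{C}_{\Gamma,n}|/n!$ and $w_n:=a_n(A_\Gamma)/n$, so that $n!\,w_n$ is the number of transitive tuples. We know that $u_n\sim\nu\,n!^{\alpha-1}h(n)$, where $h:=\prod_iH_{\ell_i}$ is nondecreasing and $h(n)=e^{o(n)}$. For $1\le j\le n/2$, this gives
\[
\frac{u_ju_{n-j}}{u_{n-1}}\le C\,h(j)\,\Big(n\Big/\binom nj\Big)^{\alpha-1}\le C\,h(j)\,j\,2^{1-j}\ .
\]
The last bound is summable in $j$, and the middle one tends to $0$ for fixed $j\ge2$. Hence
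\begin{equation}
\sum_{j=1}^{n-1}u_ju_{n-j}\le C\,u_{n-1}\ ,\qquad\sum_{j=2}^{n-2}u_ju_{n-j}=o(u_{n-1})\ .
\label{conveq}
\end{equation}
An intransitive tuple preserves a nonempty proper subset, so $0\le u_n-w_n\le Cu_{n-1}=o(u_n)$. This proves (\ref{growtheq}).
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{probthm}(a):}
Let $\ell\ge2$, and let $G(z)$ be the series (\ref{BFeq}). It is shown in~\cite[\S\S3--4]{AS} that $H_\ell(n)$ is asymptotic to a constant times $n^{-\frac{\ell+1}{2\ell}}\min_{t>0}e^{nt}G(e^{-t})$, and that the minimizer tends to $0$. Hence $H_\ell(n-1)\sim H_\ell(n)$. So $u_{n-k}/u_n\sim n^{-(\alpha-1)k}$ for fixed $k$. We also have $u_{n-k}/u_n\le C(e/n)^{(\alpha-1)k}$ for all $k<n$.

Let $w_n^{(k)}:=[z^n](\sum_{j\ge1}w_jz^j)^{k+1}$, so that $w_n^{(k)}=\sum_{j=1}^{n-k}w_jw_{n-j}^{(k-1)}$. Induction on $k$, using (\ref{conveq}) and $w_1=1$, gives $w_n^{(k)}\le C^ku_{n-k}$. It also gives $w_n^{(k)}\sim(k+1)u_{n-k}$ for fixed $k$, as only the terms $j=1$ and $j=n-k$ contribute. The total weight of the tuples with $k+1$ orbits, divided by $\xi_n\,n!\,u_n$, is
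\[
\frac{\xi_n^k\,w_n^{(k)}}{(k+1)!\,u_n}\ .
\]
This is asymptotic to $\lambda_n^k/k!$ for fixed $k$, and it is always at most $C(C\lambda_n)^k/k!$. Its sum over $k$ is therefore $e^{\lambda_n}+o(1)$.
\qed

\medskip
For parts (b) and (c), Theorem \ref{mainthm} allows us to work with a uniformly random action of $A_W=\mathbb{Z}^{\ell_1}*\cdots*\mathbb{Z}^{\ell_\alpha}$, for a fixed optimal cluster $W$. This action is transitive with probability tending to $1$.

\medskip
\noindent{\bf Proof of Theorem \ref{probthm}(b):}
Let $B$ be the stabilizer of a partition of $[n]$ into $k\ge2$ parts of size $d\ge2$. There are $[\mathfrak{S}_n:B]$ such partitions, and $[\mathfrak{S}_n:B]\ge k!^{d-1}\ge k^{n/4}$. By Burnside's lemma, $\mathbb{Z}^\ell$ has $H_{\ell+1}(m)$ actions on $m$ points up to isomorphism. A homomorphism $\mathbb{Z}^\ell\rightarrow B$ is determined, up to conjugacy in $B$, by the isomorphism class of the action on the set of parts and, for one part in each orbit, by that of the action of its stabilizer on this part. These stabilizers are isomorphic to $\mathbb{Z}^\ell$. Hence
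\[
|{\rm Hom}(\mathbb{Z}^\ell,B)|\le|B|\,H_{\ell+1}(k)\,H_{\ell+1}(d)^k\le|B|\exp\big(Cn\,d^{-\frac1{r+1}}\big)\ .
\]
The number of actions of $A_W$ preserving such a partition is thus at most $n!^\alpha k^{-n/4}\exp(Cn\,d^{-1/(r+1)})$. As $k\ge2$ and $\max(k,d)\ge\sqrt n$, the sum of these bounds over $k$ is $o(n!^\alpha)$.

A primitive subgroup of $\mathfrak{S}_n$ which does not contain the alternating group has order at most $4^n$~\cite{PrS}, and there are $n^{O(\ln n)}$ conjugacy classes of primitive subgroups~\cite{PyS}. So at most $n^{O(\ln n)}\,n!\,4^{rn}=o(n!^2)$ tuples generate such a group.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{probthm}(c):}
The subgroup $\Lambda_n$ is distributed as the stabilizer of the point $1$ in a uniformly random transitive action. It is therefore enough to show that a fixed element $g\neq1$ of $A_W$ fixes this point with probability $o(1)$.

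First let $g$ lie in a factor $\mathbb{Z}^\ell$. In a random action of $\mathbb{Z}^\ell$, a given subgroup of index $d\le n$ is the stabilizer of $1$ with probability $H_\ell(n-d)/(nH_\ell(n))\le1/n$. So the index of the stabilizer tends to infinity in probability, and given its index the stabilizer is uniform. After a change of basis we have $g=qe_1$ with $q\ge1$. By (\ref{latticeeq}), the number of subgroups of index $d$ containing $g$ is
\[
\sum_{j|\gcd(q,d)}j^{\ell-1}a_{d/j}(\mathbb{Z}^{\ell-1})=o(d^{\ell-1})\ ,
\]
whereas $a_d(\mathbb{Z}^\ell)\ge d^{\ell-1}$. This settles the case of a single factor.

The general case follows by the standard argument for the asymptotic freeness of randomly conjugated permutations (compare~\cite{Nica}). Write $g=g_k\cdots g_1$, where the $g_j$ are nontrivial elements of factors and consecutive ones lie in different factors. Sample the action of the $i$-th factor as $\pi_i\varphi_i\pi_i^{-1}$, where the actions $\varphi_i$ and the permutations $\pi_i$ are uniform and independent. We condition on the $\varphi_i$. By the previous case, we may assume that each $g_j$ has $o(n)$ fixed points.

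Follow the points $x_0:=1$ and $x_j:=g_jx_{j-1}$, revealing the values of the $\pi_i$ only when they are needed. Suppose that $x_0,\ldots,x_{j-1}$ are distinct, and that $g_j$ lies in the $i$-th factor. Then $y:=\pi_i^{-1}x_{j-1}$ has not been revealed, so it is uniform on all but boundedly many points. With probability $1-o(1)$, the point $\varphi_i(g_j)y$ differs from $y$ and from all the points where $\pi_i$ has been revealed. In that event $x_j$ is also uniform on all but boundedly many points. By induction, $x_0,\ldots,x_k$ are distinct with probability $1-o(1)$.
\qed

\begin{thebibliography}{99}

\bibitem{Abd}
A. Abdesselam, A central limit theorem for connected components of random coverings of manifolds with nilpotent fundamental groups. Preprint arXiv:2603.24499, 2026.

\bibitem{AS}
A. Abdesselam and S. Starr, A central limit theorem for a generalization of the Ewens measure to random tuples of commuting permutations. Preprint arXiv:2505.11469, 2025.

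\bibitem{BPR}
H. Baik, B. Petri, and J. Raimbault, Subgroup growth of right-angled Artin and Coxeter groups. J. London Math. Soc. (2) {\bf 101} (2020), 556--588. arXiv:1805.03893.

\bibitem{BP}
E. Baker and B. Petri, Statistics of finite degree covers of torus knot complements. arXiv:2005.11956, 2020.

\bibitem{BFH}
K. Bringmann, J. Franke, and B. Heim, Asymptotics of commuting $\ell$-tuples in symmetric groups and log-concavity. Res. Number Theory {\bf 10} (2024), Paper No. 83.

\bibitem{BF}
J. Bryan and J. Fulman, Orbifold Euler characteristics and the number of commuting $m$-tuples in the symmetric groups. Ann. Comb. {\bf 2} (1998), 1--6.

\bibitem{Dixon}
J. D. Dixon, The probability of generating the symmetric group. Math. Z. {\bf 110} (1969), 199--205.

\bibitem{LiS}
M. W. Liebeck and A. Shalev, Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks. J. Algebra {\bf 276} (2004), 552--601.

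\bibitem{LS}
A. Lubotzky and D. Segal, {\it Subgroup Growth}. Progr. Math. {\bf 212}, Birkh\"auser, Basel, 2003.

\bibitem{Muller}
T. M\"uller, Subgroup growth of free products. Invent. Math. {\bf 126} (1996), 111--131.

\bibitem{MP}
T. W. M\"uller and J.-C. Puchta, Character theory of symmetric groups and subgroup growth of surface groups. J. London Math. Soc. (2) {\bf 66} (2002), 623--640.

\bibitem{Nica}
A. Nica, Asymptotically free families of random unitaries in symmetric groups. Pacific J. Math. {\bf 157} (1993), 295--310.

\bibitem{PrS}
C. E. Praeger and J. Saxl, On the orders of primitive permutation groups. Bull. London Math. Soc. {\bf 12} (1980), 303--307.

\bibitem{PZ}
D. Puder and T. Zimhoni, Local statistics of random permutations from free products. arXiv:2203.12250, 2022.

\bibitem{PyS}
L. Pyber and A. Shalev, Asymptotic results for primitive permutation groups. J. Algebra {\bf 188} (1997), 103--124.

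\bibitem{Zykov}
A. A. Zykov, On some properties of linear complexes. Mat. Sbornik N.S. {\bf 24(66)} (1949), 163--188.

\end{thebibliography}
\end{document}
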